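\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fF}{\mathfrak F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\st}{{\star}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Unobstructed gluing with a Nahm pole]{Unobstructed Gluing and Existence of Nahm Pole Solutions to the Kapustin--Witten Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

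\begin{abstract}
We prove a gluing theorem for Nahm pole solutions of the $SU(2)$ Kapustin--Witten equations with no obstruction class and no condition on the limiting flat connection. The metric is changed on a set of arbitrarily small volume. As an application, every compact connected oriented four-manifold with non-empty boundary carries a solution of the unperturbed equations for some metric, and the boundary metric can be prescribed. We also prove that He's obstruction group vanishes for generic metrics. It follows that a generic metric has no solution when the Euler characteristic is positive, so the change of metric cannot be avoided.
\end{abstract}
\maketitle

\section{Introduction}

Witten \cite{Wi} conjectured that the Jones polynomial can be recovered by counting solutions of a gauge theory equation with a singular boundary condition. On an oriented Riemannian four-manifold $X$, the unknowns are an $SU(2)$ connection $A$ and an adjoint-valued $1$-form $\Phi$, and the equations are those of Kapustin and Witten:
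\begin{equation}\label{KW}
F_A-\Phi\wedge\Phi+\st d_A\Phi=0,\qquad d_A\st\Phi=0.
\end{equation}
In the absence of a knot, $\Phi$ is required to have a Nahm pole along $\partial X$. Mazzeo and Witten \cite{MW} showed that this is an elliptic boundary condition.

He \cite{He1} asked whether a general four-manifold with boundary carries a Nahm pole solution, and developed a gluing theory to approach the question. For $i=1,2$, let $X_i$ have boundary $Z_i$ and a cylindrical end modelled on $Y$. Let $(A_i,\Phi_i)$ be Nahm pole solutions converging on the ends to a flat $SL(2;\C)$ connection $\rho$. Joining the ends along a neck of length $T$ gives a manifold $X^{\sharp T}$ with a spliced pair $(A^\sharp,\Phi^\sharp)$. The main theorem of \cite{He1} assumes $L^p_1$ convergence with $p>2$ and that $\rho$ is acyclic; a variant allows non-degenerate reducible $\rho$. It corrects the spliced pair, for large $T$, to a solution of \eqref{KW} modulo an obstruction class in $H^2_{(A_1,\Phi_1)}\times H^2_{(A_2,\Phi_2)}$. The vanishing of this class is left open. Accordingly, the existence theorem in \cite{He1} concerns \eqref{KW} with a non-zero right-hand side, and assumes that the boundary is $S^3$, $T^3$ or hyperbolic.

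Later work treats boundary expansions \cite{He3}, compactness \cite{T3}, classification over $S^1\times\Sigma\times\R^+$ \cite{HM}, and local analytic solutions \cite{Ren}. We know of no result that removes the obstruction. The only unperturbed solutions on compact manifolds that we know of have special geometry, such as the solution on the ball in \cite{He2}.

Call a metric \emph{admissible} if it agrees with a product metric to infinite order along the boundary. A \emph{Nahm pole pair} is a pair satisfying the boundary condition (Section 2); it need not solve any equation. We prove the following theorem.

\begin{theorem}\label{main}
Let $X$ be a compact connected oriented four-manifold with non-empty boundary, $g$ an admissible metric, and $(A_*,\Phi_*)$ a Nahm pole pair. For every $\varepsilon>0$ there are a smooth metric $\tilde g$ and a Nahm pole solution $(A,\Phi)$ of \eqref{KW} for $\tilde g$ such that:
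\begin{enumerate}
\item $\tilde g=g$ outside finitely many disjoint closed $4$-balls in the interior of $X$, of total $g$-volume less than $\varepsilon$;
\item $\|(A,\Phi)-(A_*,\Phi_*)\|_{L^4(X\setminus K)}<\varepsilon$ for a compact set $K$ of $g$-volume less than $\varepsilon$.
\end{enumerate}
In particular, this holds for $X=X^{\sharp T}$ and $(A_*,\Phi_*)=(A^\sharp,\Phi^\sharp)$, for every $T$ and every $\rho$, with no assumption on the convergence or on the groups $H^2_{(A_i,\Phi_i)}$. One of the $Z_i$ may be empty.
\end{theorem}

As an application, we answer He's question when the interior metric may be chosen.

\begin{theorem}\label{exist}
Let $X$ be a compact connected oriented four-manifold with non-empty boundary. Every metric on $\partial X$ extends to a metric on $X$, cylindrical near $\partial X$, for which \eqref{KW} has a Nahm pole solution.
\end{theorem}

We do not claim that $\tilde g$ is close to $g$ inside the balls. One would like to take $\tilde g=g$. Our last result shows that this is impossible in general. It also removes the obstruction from He's theorem, keeping his estimates and with no change of metric during the gluing, when both pieces have a boundary and generic metrics.

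\begin{theorem}\label{generic}
Let $X$ be connected, with non-empty boundary and an admissible metric $g$. Suppose that $X$ is compact, or has a cylindrical end on which an acyclic limit $\rho$ is prescribed. For a generic admissible perturbation of $g$ in a collar of $\partial X$, every Nahm pole solution has $H^2_{(A,\Phi)}=0$. Consequently:
\begin{enumerate}
\item if $X_1$ and $X_2$ carry such metrics, the obstruction class in \cite[Theorem 1.1]{He1} vanishes for every pair of solutions;
\item if $X$ is compact, the moduli space is a smooth manifold of dimension $-3\chi(X)$, and it is empty if $\chi(X)>0$.
\end{enumerate}
\end{theorem}

Here ``generic'' refers to a residual set in a ball of a Banach space of smooth tensors, defined in Section 6. Such metrics approximate $g$ in $C^\infty$.

The proof of Theorem \ref{main} uses the fact that the curvature is very large near a Nahm pole. We attach many small $1$-handles, each with one foot near $\partial X$ and one foot where \eqref{KW} fails. The curvature passes through a handle and emerges as a dipole field, and these dipoles cancel the error. We then remove the handles by surgery on loops with trivial holonomy.

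Cancelling an error by many small dipoles is the idea behind the grafting constructions of Taubes \cite{T1,T2} and Donaldson \cite{Do}, with handles here in place of instantons. Linear field equations on manifolds with many small handles are studied in \cite{KP}. Our neck is a neutral inclusion in the sense of \cite{HS}, and the surgery analysis uses cut-off arguments like those of \cite{BD}. Theorem \ref{generic} is modelled on the generic metrics theorem of Freed and Uhlenbeck \cite{FU}. Excluding degenerate cokernel elements by an infinite codimension argument is an idea also used by Wendl \cite{We}.

The paper is organized as follows. Section 2 contains preliminaries. Section 3 builds an approximate solution on $X$ with handles attached, and Section 4 corrects it. Section 5 removes the handles and proves Theorem \ref{main}. Section 6 proves the transversality statement, and Section 7 gives the applications.

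\section{Preliminaries}

\subsection{The Nahm pole boundary condition}
Put $\fg=\mathfrak{su}(2)$ and $Z=\partial X$. Until Section 6, $X$ is compact. Let $y\ge0$ be smooth, positive in the interior, and equal to the distance to $Z$ near $Z$. Terms of order $O(y^\infty)$, caused by the metric not being an exact product, are harmless and will be suppressed. Every $SU(2)$ bundle over $X$ is trivial, and we fix a trivialization. We write $\cA=A+i\Phi$. Its curvature is $P+iQ$, where $P=F_A-\Phi\wedge\Phi$ and $Q=d_A\Phi$. Put
\[
\KW_g(\cA)=(P+\st Q,\ d_A\st\Phi).
\]

Let $e=\sum e^a\mathfrak t_a$, where $e^a$ is an orthonormal coframe on $Z$ and $[\mathfrak t_a,\mathfrak t_b]=\epsilon_{abc}\mathfrak t_c$. The coframe is oriented so that $e\wedge e=\st(e\wedge dy)$. Let $\omega$ be the connection with $d_\omega e=0$, and put $\cA_e=\omega+ie/y$. Then $\KW_g(\cA_e)=(F_\omega,0)$ is bounded.

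Let $\cH^k$ be the space of $\fg_\C$-valued $1$-forms $u=a+ib$ with $y^{j-1}\nabla^ju\in L^2$ for $0\le j\le k$. Put $\cH=\cH^1\subset L^4$. A \emph{Nahm pole pair} is a smooth pair on the interior which near $Z$ equals $\cA_e+u$, for some $e$ and some $u\in\bigcap_k\cH^k$. This includes the polyhomogeneous solutions of \cite{MW,He1}. We write $\|\cdot\|_q$ for the $L^q$ norm.

\subsection{Fredholm theory}
Let $\cL$ be the linearization of $\KW_g$ at a Nahm pole pair $\cA$. At a solution, $H^2_\cA$ is the cokernel of $\cL:\cH\to L^2$. A \emph{gauge operator} is an operator $\Gamma u=d\st a+(\text{order zero})$ which equals $d_\omega\st a+[y^{-1}e\wedge\st b]$ near $Z$. Combining the two scalar equations into one $\fg_\C$-valued $4$-form, we have
\[
D:=(\cL,\Gamma)=\cD+V,\qquad \cD u=(da+\st db,\ d\st u),
\]
where $V=O(1/y)$ has order zero.

\begin{theorem}[{\cite[Sections 4 and 5]{MW}; see also \cite[Section 5]{He1}}]\label{MW}
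For $-\frac32<c<\frac12$, the operator $D:y^c\cH\to y^cL^2$ is Fredholm of index $-3\chi(X)$. If the metric is a product near $Z$, and $\cA_e+u$ is a solution near $Z$ with $\Gamma u=0$ and $u=O(y^{-1+c})$ for some $c>0$, then $u$ is polyhomogeneous.
\end{theorem}

The Fredholm statement depends only on interior ellipticity and on the model operator at $Z$. Multiplication by an $L^4$ form is a compact perturbation. Thus the statement holds for all admissible metrics and all Nahm pole pairs. In particular,
\begin{equation}\label{ell}
\|u\|_\cH\le C(\|Du\|_2+\|u\|_2).
\end{equation}

Our solutions will be found in $\cH$. They solve an elliptic system with quadratic nonlinearity, so they are smooth in the interior. Near $Z$ they have the form $\cA_e+u$ with $\Gamma u=0$. Regard this system as a linear equation for $u$, with an $L^4$ coefficient and a bounded right-hand side. The linear operator has the same index for $c=0$ and $c=\frac14$, and hence the same kernel and cokernel. So $u\in y^{1/4}\cH$. Rescaled interior estimates give $u\in\bigcap\cH^k$ and $u=O(y^{-3/4})$. Thus we obtain Nahm pole solutions, and they are polyhomogeneous when $g$ is a product near $Z$.

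\subsection{Varying the metric}
Let $\cO$ be a finite union of disjoint closed balls in the interior. Let $\Pi$ be a finite-dimensional space of smooth pairs $\pi=(h,\varphi)$ supported in $\cO$, where $h$ is a symmetric $2$-tensor and $\varphi$ is a $\fg$-valued $4$-form. For $w=(u,\pi)$, set
\[
\fF(w)=\big(\KW_{g+h}(\cA+u),\ \Gamma u+\varphi\big)=\fF(0)+\cT w+N(w),
\]
where $\cT$ is the linearization. The operator $\Gamma$ is kept fixed as $h$ varies. We call a solution \emph{regular} if $\cT:\cH\oplus\Pi\to L^2$ is onto for some $\Gamma$ and $\Pi$. Put $\nn w=\|u\|_4+\|u\|_{W^{1,2}(\cO)}+|\pi|$. For small $w,w'$,
\[
\|N(w)-N(w')\|_2\le C(\nn w+\nn{w'})\nn{w-w'},
\]
where $C$ depends only on the data near $\cO$.

\begin{lemma}\label{IFT}
Suppose that $\cT w_0=-\fF(0)$, and that $\cT$ has a right inverse $R$ with $\nn{Rf}\le C_1\|f\|_2$, where $C_1\geq1$. If $C_1\nn{w_0}$ is small enough in terms of $C$, then $\fF(w_0+Rf)=0$ for a unique $f$ with $\|f\|_2\le4C\nn{w_0}^2$. The linearization at this zero is onto.
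\end{lemma}

\begin{proof}
The map $f\mapsto-N(w_0+Rf)$ is a contraction of this ball. The new linearization, composed with $R$, is close to the identity.
\end{proof}

We write cokernel elements of $D$ as $\psi=(\alpha,\beta,\beta')$. Here $\alpha$ is a $2$-form, and the sections $\beta,\beta'$ pair with $d_A\st\Phi$ and $\Gamma u$. Differentiating $\int\langle\alpha\wedge\st Q\rangle-\langle d_A\beta\wedge\st\Phi\rangle$ in the metric shows that $\psi$ pairs with a variation $h$ to give $\int\langle h,S(\psi)\rangle$, where
\begin{equation}\label{S}
S(\psi)=\tau-\tfrac12(\tr\tau)g-(\alpha\circ Q)_0,\qquad \tau=\operatorname{sym}\langle d_A\beta,\Phi\rangle.
\end{equation}
Here $(\alpha\circ Q)_0$ is the trace-free symmetric part of $\langle\alpha_{\mu\lambda},Q_\nu{}^\lambda\rangle$. Under $\mathrm{Sym}^2_0\cong\Lambda^+\otimes\Lambda^-$, it is a non-zero multiple of $\langle\alpha^+\otimes Q^-\rangle+\langle Q^+\otimes\alpha^-\rangle$.

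\section{Approximate Solutions}

\subsection{Preparing the pair}
We first solve the scalar equation and dispose of the cokernel.

\begin{proposition}\label{prep}
Given $\cA_*$ and $\varepsilon$, there is a Nahm pole pair $\cA_0$, equal to $\cA_e$ near $Z$ (to infinite order, if $g$ is not a product there), such that:
\begin{enumerate}
\item $d_{A_0}\st\Phi_0=0$;
\item $\|\cA_0-\cA_*\|_{L^4(X\setminus K_0)}<\varepsilon$ for a compact set $K_0$ of volume less than $\varepsilon$;
\item $\cT$ is onto for some $\cO$ and $\Pi$, where $\cO$ has volume less than $\varepsilon$ and $\KW_g(\cA_0)=0$ near $\cO$.
\end{enumerate}
\end{proposition}

\begin{proof}
Cut off $\cA_*-\cA_e$ near $Z$. Linear maps $\R^4\to\fg$ of rank at most one have codimension six, so after a small perturbation $\Phi$ has rank at least two everywhere. Then $a\mapsto[a\wedge\st\Phi]$ is onto at each point. Hence any error in the scalar equation can be removed algebraically, by a change of $A$ of comparable pointwise size.

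Before doing so, we concentrate the error. Use a partition of unity to split $d_A\st\Phi$ into pieces supported in balls of radius $r$, with bounded overlap. From each piece subtract a bump form with the same integral, supported in the concentric ball of radius $\theta r$. The difference is $d$ of a $3$-form supported in the larger ball and bounded by $C(\theta)r$. So a change of $\Phi$ of size $C(\theta)r$ makes the error at most $C(\theta)r$ outside a set $K_0$ of volume $O(\theta^4)$. Choose $\theta$, then $r$, and remove the error algebraically. This gives a pair $\cA$ satisfying (1) and (2).

A cokernel element of $D$ with $\alpha=\beta'=0$ satisfies $[\Phi,\beta]=0$, so it vanishes. The cokernel is finite-dimensional. We can therefore choose distinct interior points $z_i$, and $\fg$-valued $2$-forms $Q_i$ at $z_i$, so that $\psi\mapsto((\alpha\circ Q_i)_0,\beta')(z_i)$ is injective on it. Multiply the $Q_i$ by a large constant. Then
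\begin{equation}\label{inj}
\psi\mapsto\big(S_i(\psi),\beta'\big)(z_i)
\end{equation}
is also injective, where $S_i$ is \eqref{S} with $Q_i$ in place of $Q$.

Choose $v$ vanishing at $z_i$ so that $\cA+v$ solves \eqref{KW} at $z_i$ and has $Q=Q_i$ there. The operator $\cD$ has a right inverse on a ball in H\"older spaces. By rescaling and the implicit function theorem, there is a solution $\cA+v+v_r$ on $B(z_i,3r)$ with $\nabla^kv_r=O(r^{2-k})$ for $k\le2$. Write $v+v_r=a+ib$. Since both pairs solve the scalar equation, $d\st b$ is $O(r)$, with bounded gradient.

Let $\chi$ cut off between radii $r$ and $2r$, and let $\cK$ be the radial homotopy operator. Replace $a$ by $\chi a$, and $\st b$ by $\chi\st b+d\chi\wedge\cK\st b$. The scalar error is then supported in the annulus and is $O(r)$, with bounded gradient. Remove it algebraically. The resulting pairs $\cA^r$ satisfy (1), solve \eqref{KW} on $B(z_i,r)$, and converge to $\cA$ in $C^{0,1/2}$ as $r\to0$.

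Let $\cO=\bigcup\overline B(z_i,r/2)$. Suppose that, for a sequence $r\to0$, no choice of $\Pi$ makes $\cT$ onto at $\cA^r$. Then there are unit cokernel elements $\psi_r$ with $S(\psi_r)=0$ and $\beta'_r=0$ at each $z_i$. The operators converge in norm to the Fredholm operator $D$. Hence a subsequence of $\psi_r$ converges to a unit cokernel element of $D$, in $L^2$ and, by Schauder estimates, in $C^1_{\rm loc}$. This contradicts the injectivity of \eqref{inj}.
\end{proof}

We fix $\cA_0$ and write $\KW_g(\cA_0)=(E,0)$. The $2$-form $E$ is bounded.

\subsection{The model neck}
Choose a smooth function $p>0$ on $\R$ with $p=3$ for $t\le-1$ and $p=1$ for $t\ge1$. Define positive functions $f,\sigma$ by
\[
f'/f=p,\qquad \sigma'/\sigma=(3-p^2-p')/p.
\]
Then $(\sigma f')'=3\sigma f$, and $\sigma'/\sigma=\pm2$ for $\pm t\geq1$. So $N=(\R\times S^3,\sigma(dt^2+g_{S^3}))$ has two Euclidean ends. We denote their coordinates by $x'$ (as $t\to\infty$) and $x$ (as $t\to-\infty$). They are related by $x'=\kappa x/|x|^2$ for a constant $\kappa$. Scale $\sigma$ so that the ends contain $\{|x|\ge1\}$ and $\{|x'|\ge1\}$. We call the rest of $N$ the \emph{core}.

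The product of $f$ with a first spherical harmonic is a harmonic function on $N$. Hence each linear function of $x'$ extends to a harmonic function on $N$ which is \emph{exactly} linear on the $x'$-end and is homogeneous of degree $-3$ on the $x$-end.

\subsection{Attaching the necks}
There are two small parameters. We choose $\delta$ first and then $\eta$, and we put
\[
L=\eta^4,\qquad \ell=\eta^{1/2}L,\qquad\Lambda=\eta^{-1/10}.
\]
In Sections 3 and 4, constants in $\lesssim$ are independent of both parameters, once $\eta$ is small in terms of $\delta$. Constants in $\lesssim_\delta$ may depend on $\delta$, and $o(1)$ refers to $\eta\to0$.

For $x\in X$, consider the forms $R^*(e\wedge e)$, where $R:T_xX\to T_{x'}X$ is an orientation-reversing isometry and $x'$ is near $Z$. They make up an $SO(4)$-orbit $\mathcal V_x\subset\Lambda^2\otimes\fg$, independent of $x'$. Both $(e\wedge e)^\pm$ have rank three, so the orbit spans $\Lambda^2\otimes\fg$. Its average is zero. Thus zero is an interior point of its convex hull. Using a partition of unity, we can write $-E$ as a finite sum of local sections of $\mathcal V$, with bounded continuous non-negative coefficients that vanish where $E$ does.

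Approximate these coefficients by point masses of weight $L^4$. We obtain points $x_1,\dots,x_n$, with $n\lesssim L^{-4}$ and mutual distances $\gtrsim L$, and forms $\nu_j\in\mathcal V_{x_j}$, such that
\begin{equation}\label{weak}
\sum_jL^4\nu_j\delta_{x_j}\rightharpoonup-1_{\{y\ge2\delta\}}E\,d\mathrm{vol}\qquad(\eta\to0).
\end{equation}
The points lie in $\{y\ge2\delta\}$ and stay a fixed distance from $\cO$. Choose also points $x'_j\in\{\eta\le y\le2\eta\}$ with mutual distances $\gtrsim\eta^{1/4}L$, and isometries $R_j$ with $\nu_j=R_j^*(e\wedge e)(x_j')$. Define $\ell_j$, comparable to $\ell$, by
\[
\pi^2\kappa^2\ell_j^4=L^4y(x_j')^2.
\]

Remove the balls of radius $\ell_j$ about $x_j$ and $x_j'$, leaving $X^\circ$. Insert the core of $N$ scaled by $\ell_j$, using normal coordinates related by $x'=\kappa\ell_j^2R_jx/|x|^2$. Call the resulting oriented manifold $X'$. Let $N_j(R)$ be the $j$-th core together with the annuli $|x|,|x'|\le R\ell_j$, and put $N(R)=\bigcup N_j(R)$. The sets $N_j(2\Lambda^2)$ are disjoint. Interpolate on $N(2)$ between the neck metric and $g$ to get a metric $g'$. At distance $\varrho\gtrsim\ell$ from the centre of a neck, $g'$ differs from the neck metric by $O(\varrho^2)$, with first derivatives $O(\varrho)$.

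We next define a model pair on the $j$-th neck. Regard $\Phi_0(x_j')$ as a $\fg$-valued linear function of $x'$, and let $s_j$ be its harmonic extension. Put $P_j=-y^{-2}e\wedge e$ and $Q_j=-\st P_j$, evaluated at $x'_j$. Regard them as constant forms in $x'\in\R^4\setminus0$, and set
\[
A_j=\tfrac12\iota_{x'}P_j+\tfrac12[s_j,ds_j],\qquad\Phi_j=\tfrac12\iota_{x'}Q_j+ds_j.
\]
The Hodge star on $2$-forms is conformally invariant, and $\iota_{x'}Q_j$ is tangent to the spheres and coclosed on them. So, for the neck metric,
\begin{equation}\label{model}
dA_j-ds_j\wedge ds_j+\st d\Phi_j=0,\qquad d\st\Phi_j=0.
\end{equation}
On $N_j(2)$ and on the $x$-end, with $\varrho_j=\max(|x|,\ell)$, we have
\begin{equation}\label{size}
|ds_j|\lesssim\eta L^4\varrho_j^{-4},\qquad|\cA_j-i\,ds_j|\lesssim L^4\varrho_j^{-3}\le\eta^{5/2}.
\end{equation}
Each derivative costs a factor $\varrho_j^{-1}$. On the $x'$-end, $A_j=0$ and $\Phi_j=\Phi_0(x_j')+\frac12\iota_{x'}Q_j$.

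We need a way of cutting off forms that commutes with $d$. On each ball of radius $2\ell_j$ about $x_j$ or $x'_j$, let $\cK$ now be the averaged homotopy operator of \cite{IL}. It satisfies $d\cK+\cK d=1$ in positive degree, and its kernel is bounded by $C|x-z|^{-3}$. Let $\zeta$ be a cut-off function that vanishes near the ball of radius $\ell_j$ and equals $1$ near radius $2\ell_j$. For a form $v$ of positive degree on $X$, define
\[
v^\flat=\zeta v+d\zeta\wedge\cK v
\]
on these annuli, $v^\flat=0$ on the cores, and $v^\flat=v$ outside $N(2)$. Then $d(v^\flat)=(dv)^\flat$. For $1\le q\le\infty$, the $L^q$ norm of $v^\flat$ on $N_j(2)$ is bounded by a constant times that of $v$ on the two balls.

Let $\chi_j=\chi(|x|)$ be a non-increasing cut-off function on the $x$-end, equal to $1$ for $|x|\le\delta/2$ and $0$ for $|x|\ge\delta$. Define
\[
\cA'=\cA_0+\sum_k\chi_k\cA_k\ \text{ outside }N(2),\qquad\cA'=\cA_j+r_j^\flat\ \text{ on }N_j(2).
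\]
Here $r_j=\cA_0+\sum_{k\ne j}\chi_k\cA_k$ on $B(x_j,2\ell_j)$, and $r_j=\cA_0-\cA_j$ on $B(x_j',2\ell_j)$. This is a smooth pair, and it equals $\cA_0$ near $Z$ and near $\cO$.

Put $m=\eta^{-1}$ on $N(2)$. Elsewhere put $m=\eta^{-1}(\ell/\varrho)^4$, where $\varrho$ is the distance to the nearest $x_j$. Since $n\ell^4\lesssim\eta^2$, we have $\|m\|_2\lesssim1$ and $\|m\|_{L^2(X'\setminus N(\Lambda))}\lesssim\Lambda^{-2}$.

\begin{proposition}\label{error}
We have $|\cA'-\cA_0|\lesssim\delta+m$ outside $N(2)$, and $|\cA'|\lesssim\eta^{-1}$ on $N(2\Lambda^2)$. Moreover,
\[
\KW_{g'}(\cA')=f_0+f_1+dW_1,
\]
where $\lim_{\delta\to0}\limsup_{\eta\to0}\|f_0\|_2=0$. The form $f_1$ is supported in $N(\Lambda)$ with $|f_1|\lesssim_\delta m$, and the $3$-form $W_1$ is supported in $N(2)$ with $|W_1|\lesssim_\delta1$.
\end{proposition}

\begin{proof}
Consider the centres $x_k$ within distance $\delta$ of a given point, other than the nearest one. By separation, the sum of $L^4\varrho_k^{-a}$ over these centres is $O(\delta^{4-a})$ for $a<4$ and $O(\log(1/\eta))$ for $a=4$. With \eqref{size}, this gives the bounds on $\cA'$.

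Outside $N(2)$, expand $\KW$ about $\cA_0$ and use \eqref{model}. There are four kinds of terms besides $E$.

(i) Products with $\cA_0$ are $O((\delta+m)/y)$ and are supported in $\{y\ge\delta\}$. The function $\delta/y$ has $L^2$ norm $O(\delta^{1/2})$ there.

(ii) The quadratic term $ds_k\wedge ds_k$ of the nearest neck is cancelled in \eqref{model}, up to $o(1)$. The other quadratic terms are $O(\delta^2+\delta m)+o(1)$.

(iii) The difference between $g$ and the Euclidean metrics contributes at most a constant times $\sum_k(\varrho_k^2|\nabla\cA_k|+\varrho_k|\cA_k|)\lesssim\delta^2+o(1)$.

(iv) Among the terms containing $d\chi_k$, those involving $s_k$ add up to $O(\eta/\delta)$. To compute the rest, note that on the $x$-end
\[
\iota_{x'}P_k=\kappa^2\ell_k^4|x|^{-4}\iota_xR_k^*P_k,\qquad \iota_{x'}Q_k=\kappa^2\ell_k^4|x|^{-4}\iota_x\st R_k^*P_k.
\]
These forms are tangent to the spheres, so they contribute nothing to the scalar equation. For a unit covector $\mathbf n$ and a $2$-form $\nu$, we have $\mathbf n\wedge\iota_{\mathbf n}\nu+\st(\mathbf n\wedge\iota_{\mathbf n}\st\nu)=\nu$. So the contribution to the $2$-form equation is
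\[
\tfrac12\kappa^2\ell_k^4\,\chi'(|x|)|x|^{-3}R_k^*P_k=L^4k_\delta(x)\nu_k,\qquad k_\delta(x)=-\frac{\chi'(|x|)}{2\pi^2|x|^3}.
\]
The function $k_\delta$ is a mollifier of integral one. By \eqref{weak}, the sum over $k$ converges uniformly, as $\eta\to0$, to a mollification of $-1_{\{y\ge2\delta\}}E$. This tends to $-E$ in $L^2$ as $\delta\to0$.

We put the terms of size $m$ in $f_1$ on $N(\Lambda)$, and in $f_0$ elsewhere.

On $N_j(2)$, \eqref{model} and \eqref{size} give $\KW_{g'}(\cA_j)=o(1)$. We claim that
\[
|r_j|\lesssim_\delta1,\qquad|dr_j|+|d\st r_j|\lesssim\eta^{-1}.
\]
Near $x_j$ this follows from the sums above, because $ds_k$ is closed and coclosed for the Euclidean metric. Near $x_j'$ it holds because $\cA_j$ matches the leading terms $e/y$ of $\Phi_0$ and $y^{-2}e\wedge dy$ of $d\Phi_0$, and because $\ell\eta^{-3}=o(1)$. Finally,
\[
d\st r_j^\flat=d\big(\st r_j^\flat-(\st r_j)^\flat\big)+(d\st r_j)^\flat.
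\]
The first term gives $W_1$. All the other terms are $\lesssim_\delta\eta^{-1}$.
\end{proof}

\section{Constructing Solutions}

Extend $\Gamma$ over the cores, with coefficients of order zero bounded by $C\eta^{-1}$. Write $D'=\cD+V'$ and $\cT'$ for the operators at $\cA'$, and $D_0=\cD+V_0$ and $\cT_0$ for those at $\cA_0$. We represent sources as $f+dW$, where $W$ is a $\fg_\C$-valued $3$-form supported in $N(2\Lambda)$. On pairs $\xi=(f,W)$ we use the norm
\[
\|\xi\|=\|f\|_2+\|W\|_4+\eta^{-1}\|W\|_2.
\]

\subsection{Sources in the necks}

\begin{lemma}\label{neck}
Suppose that $f$ is supported in $N(2\Lambda)$ and $W$ in $N(2)$. There is a form $u$, supported in $N(2\Lambda^2)$ and linear in $\xi$, such that $D'u-f-dW$ is represented by a pair of norm $o(1)\|\xi\|$. On each neck, $\|u\|_{L^4(N_j(2\Lambda^2))}\lesssim\|\xi|_{N_j(2\Lambda)}\|$.
\end{lemma}

\begin{proof}
We work on one neck at a time, with the neck metric. For the moment rescale so that $\ell_j=1$.

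Let $z$ be the $L^2$ projection of $\st^{-1}W$ onto the closed $1$-forms on $N$. Then $d\st z=dW$. Testing against $d\zeta$, where $\zeta$ varies only far out on one end, shows that $z$ has no flux through either end. Hence on each end $z=ds$, with $s$ harmonic and $|s|\lesssim|x|^{-3}\|W\|_2$. With the interior $L^4$ estimate, this gives $\|z\|_q\lesssim\|W\|_q$ for $q=2,4$.

Cut off $s$ between radii $\Lambda$ and $2\Lambda$ to obtain a closed form $z'$. The error in $d\st z'$ is $O(\Lambda^{-5}\|W\|_2)$ and has integral zero on each annulus. So it equals $dW'$, with $W'$ supported in the annuli and $|W'|\lesssim\Lambda^{-4}\|W\|_2$. Add to $W'$ the difference between $\st z'$ for the two metrics. Then $\|W'\|_q\le o(1)\|W\|_q$ for $q=2,4$, and these inequalities are scale invariant. In the original scale, $\|V'z'\|_2\lesssim\eta^{-1}\|W\|_2$. It remains to treat the source $\tilde f=f-V'z'$, which is supported in $N_j(2\Lambda)$.

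Consider $\cD$ on the space of forms with $\nabla v$ and $v/\varrho$ in $L^2(N)$, where $\varrho$ is a positive function equal to the radius on the ends. On the Euclidean ends, $\|\cD v\|_2$ controls $\|\nabla v\|_2$ and, by Hardy's inequality, $\|v/\varrho\|_2$. So $\cD$ has closed range in $L^2$. Its cokernel consists of $L^2$ harmonic functions and $L^2$ harmonic $2$-forms. The former vanish. The latter vanish because $N$ is conformal to $S^4$ minus two points. Thus $\cD v=\tilde f$ has a solution, linear in $\tilde f$, with the scale invariant bound
\[
\|\nabla v\|_2+\|v/\varrho\|_2+\|v\|_4\lesssim\|\tilde f\|_2.
\]
Cut off $v$ logarithmically between radii $2\Lambda\ell_j$ and $2\Lambda^2\ell_j$. The cut-off contributes an $L^2$ error $O(\|\tilde f\|_2/\log\Lambda)$. The term $V'$ and the difference of metrics contribute $O(\eta^{-1}\Lambda^2\ell\|\tilde f\|_2)$. Let $u$ be $z'$ plus the cut-off of $v$, and sum over the disjoint necks.
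\end{proof}

\subsection{The right inverse}

\begin{proposition}\label{inverse}
For small $\delta$ and $\eta$, there is a linear map $R$ with $\cT'R\xi=f+dW$ and $\nn{R\xi}\lesssim\|\xi\|$.
\end{proposition}

\begin{proof}
Let $\|\xi\|=1$. Let $f^\circ,W^\circ$ be the restrictions to $X^\circ$, extended by zero to $X$. Solve $d\st ds=dW^\circ$ on $X$ with $s|_Z=0$, so that $\|ds\|_q\lesssim\|W\|_q$ for $q=2,4$. Let $v_2$ be $ds$ multiplied by a cut-off function that vanishes for $y\le\eta/4$ and equals $1$ for $y\ge\eta/2$. Then
\[
D_0v_2=dW^\circ+f_2,\qquad\|f_2\|_2\lesssim\eta^{-1}\|W\|_2\le1.
\]
Use Proposition \ref{prep} to solve $\cT_0(v_1,\pi)=f^\circ-f_2$ with $\|v_1\|_\cH+|\pi|\lesssim1$. Put $v=v_1+v_2$ and $J=\st v-W^\circ$. Since $s$ is harmonic near $\cO$, we have
\[
\nn{(v,\pi)}+\|dv\|_2+\|dJ\|_2\lesssim1.
\]

We claim that, for $R\geq1$,
\begin{equation}\label{hardy}
\|v\|_{L^2(U_R)}\lesssim R^2\eta,\qquad U_R=\{y\le3\eta\}\cup\bigcup_jB(x_j,R\ell_j).
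\end{equation}
For $v_2$ this follows from $\|v_2\|_2\lesssim\eta$. For $v_1$ on $\{y\le3\eta\}$ it follows from the definition of $\cH$. On concentric balls $B_r\subset B_{cL}$, the Hardy and Poincar\'e inequalities give
\[
\|v_1\|^2_{L^2(B_r)}\lesssim r^2\|\nabla v_1\|^2_{L^2(B_{cL})}+(r/L)^4\|v_1\|^2_{L^2(B_{cL})}.
\]
Sum over the disjoint balls $B(x_j,cL)$ with $r=R\ell_j$. This proves \eqref{hardy} when $R\ell_j\le cL$ for all $j$. Otherwise $R^2\eta\gtrsim1$ and \eqref{hardy} is trivial.

Consider the residual $\cT'(v^\flat,\pi)-f-dW$. Outside $N(2)$ it equals $(V'-V_0)v$, which is bounded by $C(\delta+m)|v|$. Decompose dyadically in $R$ and use \eqref{hardy}. The $L^2$ norm of this term is $O(1)$ on $N(\Lambda)$ and $O(\delta+\Lambda^{-2})$ elsewhere.

On $N(2)$, the terms $d(v^\flat)$ and $V'v^\flat$ are bounded in $L^2$, the second by \eqref{hardy}. For the scalar part, write
\[
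d\st v^\flat-dW=d\big(\st v^\flat-W-J^\flat\big)+(dJ)^\flat.
\]
The last term is bounded in $L^2$. The $3$-form in parentheses is supported in $N(2)$. It is $O(1)$ in $L^4$ and, by \eqref{hardy}, $O(\eta)$ in $L^2$.

So the residual is the sum of a pair of norm $O(\delta+\Lambda^{-2})$ and a bounded pair to which Lemma \ref{neck} applies. After correcting $v^\flat$ by that lemma, the residual has norm $O(\delta)+o(1)\le\frac12$. Every step is linear in $\xi$, and summing a geometric series gives $R$.
\end{proof}

\begin{proposition}\label{handles}
For small $\delta$, and then small $\eta$, there is a regular Nahm pole solution $\cA'+u$ on $(X',g'+h)$, with $h$ supported in $\cO$ and $\|u\|_4$ as small as we please.
\end{proposition}

\begin{proof}
The pair $(f_1,W_1)$ of Proposition \ref{error} has norm $\lesssim_\delta1$. Its restriction to each neck has norm $\lesssim_\delta\ell+\eta^{-1}\ell^2\lesssim\ell$. Lemma \ref{neck} therefore cancels it, up to a pair of norm $o(1)$, by a form $u_0$ with $\|u_0\|_4^4\lesssim_\delta n\ell^4\lesssim\eta^2$. Apply Proposition \ref{inverse} to that small pair and to $f_0$. We obtain $w_0$ with $\cT'w_0=-\fF(0)$ and $\nn{w_0}$ arbitrarily small. Since $\fF(0)$ is smooth in the interior, the $1$-form component of $w_0$ lies in $\cH$. Now apply Lemma \ref{IFT}, whose constants are independent of $\delta$ and $\eta$.
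\end{proof}

\section{Removing the Handles}

We now fix $\delta$ and $\eta$. Write $\cA$ for the solution of Proposition \ref{handles}, and $g'$ for its metric. Constants in this section may depend on all of these data.

\subsection{Loops with trivial holonomy}

\begin{lemma}\label{loops}
There are disjoint embedded loops $\gamma_j$, each consisting of a radial segment through $N_j(3)$ and an arc in the complement of $N(3)\cup\cO$, along which $\cA$ has trivial holonomy. Each extends to a smooth family $\gamma_{j,t}$ of such loops with holonomy $\exp(-t)$, for small $t\in\fg_\C$.
\end{lemma}

\begin{proof}
Near $Z$ the curvature is $-y^{-2}(e\wedge e+i\,dy\wedge e)+o(y^{-2})$. So at some point $z$ it is a real-linear isomorphism $\Lambda^2T_z\to\fg_\C$. By the Ambrose--Singer theorem, the holonomy group on the connected complement of $N(3)\cup\cO$ is $SL(2;\C)$. Hence each radial segment can be closed up by a path that makes the holonomy trivial.

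Add retraced excursions, so that the path passes through $z$ in four independent directions with the same parallel transport. The derivative of the holonomy along a variation $v$ is the integral of the transported curvature, evaluated on $(v,\dot\gamma)$. It is therefore onto $\fg_\C$. It remains onto if $v$ is required to vanish near any given finite set of parameter values.

Thus the nearby $C^k$ paths with trivial holonomy form a Banach manifold, on which evaluation of $1$-jets at two distinct parameter values is a submersion. By transversality in dimension four, generic paths give disjoint embedded loops. Smoothing them and applying the implicit function theorem completes the proof.
\end{proof}

We perform surgery on all the loops at once, but write the formulas for one loop $\gamma_t$.

\subsection{The approximate solution}
Take Fermi coordinates $(\theta,x)$ about $\gamma_t$, with $\theta$ the arclength, on a fixed thin tube $r=|x|\le r_0$. Then $g'=d\theta^2+dx^2+O(r)$. Let $\Delta$ be a disc whose metric is $d\theta^2+dr^2$ on a collar $-1\le r\le0$, with boundary $r=0$. Put $\Sigma=\Delta\cup(S^1\times[0,r_0])$.

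Fix a smooth function $\varrho_1$ with $0\le\varrho_1'\le1$, equal to $1$ for $r\le0$ and to $r$ for $r\ge2$. For small $\mu>0$, put $\varrho=\mu\varrho_1(r/\mu)$, with $\varrho=\mu$ on $\Delta$. Replace the tube by $\Sigma\times S^2$ with the warped metric $g_\Sigma+\varrho^2g_{S^2}$. Restore the $O(r)$ term by a cut-off between $r=2\mu$ and $r=3\mu$. Call the result $(M,g_\mu)$.

Let $\varpi=d\vartheta$ be a bump $2$-form of integral one in the interior of $\Delta$, away from the collar. The connection $d+t\vartheta$ has the same boundary holonomy as $\cA|_{\gamma_t}$. Since $SL(2;\C)$ is simply connected, there is a smooth family $G_t:\Delta\to SL(2;\C)$ such that
\[
\cB_t=G_t^{-1}dG_t+G_t^{-1}t\vartheta G_t
\]
restricts to $\cA|_{\gamma_t}$ on $\partial\Delta$.

We may arrange that $\cB_t$ satisfies the scalar equation $d_A\st\Phi=0$ on $\Delta$. For $t=0$, this says that $G_0$ projects to a harmonic map into hyperbolic space $SL(2;\C)/SU(2)$. Such a map exists for any smooth boundary values \cite{Ha}. For small $t$, replace $G_t$ by $G_te^{is}$ with $s|_{\partial\Delta}=0$. The linearization in $s$ is $d_A^*d_A+\mathrm{ad}_\Phi^*\mathrm{ad}_\Phi$, which is invertible, so the implicit function theorem applies.

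For $c\in\fg_\C$, write $G_t^{-1}cG_t\varpi=P_c+iQ_c$, and put $\sigma_t(c)=(P_c+\st Q_c,0)$ on $\Delta\times S^2$. Then $\KW(\cB_t)=\sigma_t(t)$.

The cross-section $(\R\times S^2,dr^2+\varrho^2g_{S^2})$ carries the closed and coclosed forms
\[
\vartheta_0=(\mu/\varrho)^2dr,\qquad\vartheta_i=d\big(\mu f(r/\mu)\,n_i\big),\quad i=1,2,3.
\]
Here $n_i$ are the coordinates on $S^2$, and $f$ is the solution of $(\varrho_1^2f')'=2f$ which is a multiple of $e^{\sqrt2r}$ for $r\le0$. It is positive and increasing, so we can normalize it by $f=r+O(r^{-2})$ at $+\infty$. Expand
\[
\cA=\cA_\theta d\theta+\textstyle\sum\cA_idx^i+\mathcal R_+,\qquad\cB_t=\cA_\theta d\theta+\cB_rdr+\mathcal R_-,
\]
where the coefficients depend only on $\theta$ and $\mathcal R_\pm=O(|r|)$. Let $\zeta=0$ on $(-\infty,2]$ and $\zeta=1$ on $[3,\infty)$. Define
\[
\cA_\mu=\cA_\theta d\theta+\textstyle\sum\cA_i\vartheta_i+\cB_r\vartheta_0+\zeta(r/\mu)\mathcal R_++\zeta(-r/\mu)\mathcal R_-.
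\]
For $r\ge3\mu$ this differs from $\cA$ by $O(\mu^2/r^2)$. For $r\le-3\mu$ it differs from $\cB_t$ by $O(e^{r/\mu})$. We cut off these differences near $r=r_0$ and $r=-1$, and obtain a pair on $M$.

The pair $\cA_\mu$ is uniformly bounded on $\Sigma\times S^2$. Since the forms $\vartheta_0,\vartheta_i$ are closed and coclosed, we have
\begin{equation}\label{err2}
|\KW(\cA_\mu)-\sigma_t(t)|\lesssim\frac{\mu^2}{(\mu+|r|)^2},\qquad\|\KW(\cA_\mu)-\sigma_t(t)\|_2\lesssim\mu^{3/2}.
\end{equation}
Extend $\Gamma$ to $M$ with bounded coefficients, so that on $\Delta\times S^2$ it is $d_A\st a+[\Phi\wedge\st b]$, where $\cB_t=A+i\Phi$.

\subsection{The right inverse}
Let $v$ be a form on the warped product $\Sigma\times S^2$, vanishing near $r=r_0$. Put $\|v\|_G=\|v\|_2+\|(d+d^*)v\|_2$. Write $v=\bar v+v^\perp$, where $\bar v$ is the $SO(3)$-average. We regard the components of $w=\varrho\bar v$ in orthonormal frames as living on $\Sigma$.

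\begin{lemma}\label{sob}
Uniformly in $\mu$,
\[
\|v^\perp/\varrho\|_2+\|v^\perp\|_4+\|w\|_{L^4(\Sigma)}+\|w\|_{W^{1,2}(\Delta)}\lesssim\|v\|_G.
\]
In particular, $\|v\|_4\lesssim\mu^{-1/2}\|v\|_G$. The component $w_0$ of degree zero satisfies $\|w_0\|_{L^2(\partial\Delta)}\lesssim\mu^{1/2}\|v\|_G$.
\end{lemma}

\begin{proof}
Multiply the components of degree $k$ along $S^2$ by $\varrho^{1-k}$. This identifies $L^2$ with the $L^2$ space of the product $\Sigma\times S^2$, and turns $d+d^*$ into
\[
D_\Sigma+\varrho^{-1}D_S+(k-1)\varrho^{-1}(d\varrho\wedge{}+\iota_{\nabla\varrho}).
\]
Here $D_\Sigma$ and $D_S$ are the anticommuting operators $d+d^*$ of the two factors.

On the complement of the invariant forms, $|D_S|\ge\sqrt2$. Let $I$ be the sign of $D_S$ there, and pair the operator applied to $v^\perp$ with $\varrho^{-1}Iv^\perp$. The middle term gives at least $\sqrt2\|v^\perp/\varrho\|_2^2$. The first term is at most $\frac12\|v^\perp/\varrho\|_2^2$ in absolute value, by integration by parts and $|d\varrho|\le1$. So is the third, because $I$ exchanges $k=1$ with $k=0,2$. Hence $\|v^\perp/\varrho\|_2\lesssim\|v\|_G$. The $L^4$ bound follows from elliptic estimates on balls of radius comparable to $\varrho$.

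For the invariant part, a fixed cut-off reduces us to forms supported in the interior of $\Delta$, where the claim is standard, and forms supported in $r>-1$. In the latter region the metric is a product with $S^1$. So each component $w$ satisfies
\[
\|\partial_\theta w\|_{L^2(\Sigma)}+\|(\partial_r\pm\varrho'/\varrho)w\|_{L^2(\Sigma)}\lesssim\|v\|_G
\]
for one choice of sign. This gives the bound on $\Delta$, where $\varrho'=0$. Since $\varrho'\ge0$, integrating from the left or from the right, according to the sign, gives
\[
\sup_r|w|^2\le2\int|w|\,|(\partial_r\pm\varrho'/\varrho)w|\,dr.
\]
Therefore $\int_\Sigma|w|^4\le\int\sup_r|w|^2d\theta\cdot\int\sup_\theta|w|^2dr\lesssim\|v\|_G^4$. Also $\|\bar v\|_4^4\lesssim\mu^{-2}\int_\Sigma|w|^4$.

Finally, for an invariant function $\bar v$ we have $|\mu\bar v(0)|^2\le\mu^2\int_0^{r_0}\varrho^{-2}dr\int_0^{r_0}\varrho^2|\partial_r\bar v|^2dr$, and $\int_0^{r_0}\varrho^{-2}dr\lesssim\mu^{-1}$.
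\end{proof}

Elliptic estimates at scale $\varrho$ also give $\|\varrho\nabla v\|_2\lesssim\|v\|_G$, for the warped metric and for $g_\mu$. So the norms $\|\cdot\|_G$ of these two metrics are uniformly equivalent. For compactly supported forms, $\|\cD u\|_2$ is equivalent to $\|(d+d^*)u\|_2$, and the same holds for the adjoint of $\cD$.

Add a parameter $c\in\fg_\C$ for each loop, and consider the equation
\begin{equation}\label{eq2}
\KW_{g_\mu+h}(\cA_\mu+u)=\sigma_t(t+c/\mu),\qquad\Gamma u+\varphi=0.
\end{equation}
Let $\cT_\mu(u,\pi,c)$ be its linearization.

\begin{proposition}\label{inv2}
For small $\mu$ and $|t|\le\mu^{1/4}$, the equation $\cT_\mu(u,\pi,c)=f$ has a solution with $\|u\|_2+|\pi|+|c|\lesssim\|f\|_2$ and $\nn{(u,\pi)}\lesssim\mu^{-1/2}\|f\|_2$.
\end{proposition}

\begin{proof}
By \eqref{ell} on $M$, the operator $\cT_\mu$ is closed as an unbounded operator on $L^2$. The first bound is therefore equivalent to $\|\psi\|_2\lesssim\|\cT_\mu^*\psi\|_2$. Suppose that this fails. Then there are $\mu\to0$ and $\psi_\mu$ with $\|\psi_\mu\|_2=1$ and $\|\cT^*_\mu\psi_\mu\|_2\to0$.

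Let $\chi$ be a logarithmic cut-off function, equal to $0$ for $r\le\mu^{1/2}$ and to $1$ for $r\ge\mu^{1/4}$. By regularity of $\cA$, solve $\cT(v,\pi)=\chi\psi_\mu$ on $X'$ with $\|v\|_\cH+|\pi|\lesssim1$. Hardy's inequality in codimension three bounds $\|v/r\|_2$. Hence $\cT_\mu(\chi v,\pi,0)=\chi^2\psi_\mu+o(1)$ in $L^2$. Pairing with $\psi_\mu$ shows that $\|\chi\psi_\mu\|_2\to0$.

After a fixed cut-off near $r=r_0$, the norm $\|\psi_\mu\|_G$ is bounded. By Lemma \ref{sob}, $\psi_\mu^\perp$ tends to zero in $L^2(r\le\mu^{1/4})$, and $\bar\psi_\mu$ tends to zero in $L^2(0\le r\le\mu^{1/4})$. So all the mass goes into the invariant part over the discs. A subsequence of $\mu\bar\psi_\mu$ converges there, weakly in $W^{1,2}$ and strongly in $L^2$. On at least one disc the limit is non-zero.

We identify this limit with a pair $(\psi_2,\psi_0)$ of $\fg_\C$-valued forms on $\Delta$, of degrees two and zero. Lemma \ref{sob} gives $\psi_0|_{\partial\Delta}=0$. On forms pulled back from the interior of $\Delta$, the operator converges to $u\mapsto(d_{\cB_0}u,d^*_{\cB_0}u)$, where $\cB_0$ is flat. Therefore
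\[
d^*_{\cB_0}\psi_2+d_{\cB_0}\psi_0=0.
\]
The two terms are orthogonal, by flatness and the boundary condition. So $\psi_0$ is parallel, and hence zero. Also $d^*_{\cB_0}\psi_2=0$, so the pairing of $\st\psi_2$ with each parallel section $G_0^{-1}cG_0$ is constant. The $c$-component of $\cT_\mu^*\psi_\mu\to0$ says that this constant has integral zero against $\varpi$. Thus $\psi_2=0$, a contradiction.

The second bound follows from the first, by Lemma \ref{sob} near the surgery and \eqref{ell} away from it.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $R$ be the right inverse of $\cT_\mu$ that minimizes $\|u\|_2^2+|\pi|^2+|c|^2$. For fixed $\mu$, identify the manifolds for different $t$ by a smooth family of diffeomorphisms. Then $\cT_\mu$ is a continuous family of surjective Fredholm operators, so $R$ is continuous in $t$.

Apply Lemma \ref{IFT} to \eqref{eq2}; the parameter $c$ enters linearly and does not affect $N$. We have $C_1\lesssim\mu^{-1/2}$, and \eqref{err2} gives $\nn{w_0}\lesssim\mu$. So for small $\mu$ we obtain a solution, continuous in $t$, with
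\[
\|u\|_4\lesssim\mu,\qquad|c(t)|\lesssim\mu^{3/2}.
\]
The map $t\mapsto-c(t)/\mu$ takes the ball $|t|\le\mu^{1/4}$ in $\fg_\C^n$ to itself. By Brouwer's theorem it has a fixed point. At that point the right-hand side of \eqref{eq2} vanishes, and we have a Nahm pole solution on $M$.

It remains to identify $M$. Let $B_j\subset X$ be a thin regular neighbourhood of the union of $B(x_j,3\ell_j)$, $B(x_j',3\ell_j)$ and the arc of $\gamma_j$ joining them. These are disjoint $4$-balls that miss $\cO$, and we choose $r_0$ so small that the surgeries take place inside them. Their total volume is as small as we please. Attaching the neck turns $B_j$ into a punctured $S^1\times S^3$, in which $\gamma_j$ is isotopic to the circle factor. Surgery on this circle, with either framing, gives a $4$-ball. Hence $M$ is diffeomorphic to $X$ by a map that is the identity outside $\bigcup B_j$. The metric is unchanged outside $\cO\cup\bigcup B_j$, which proves (1).

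Let $K$ be the union of $K_0$, the $B_j$, and the closed balls of radius $\eta^{1/10}L$ about the $x_j$. The last family has total volume $O(\eta^{2/5})$. Outside $K$ we have $m\lesssim\eta^{3/5}$, so $|\cA'-\cA_0|\lesssim\delta$. The later corrections are arbitrarily small in $L^4(X\setminus K)$. Starting from a smaller $\varepsilon$ in Proposition \ref{prep}, we obtain (2). \qed

\section{Moduli Theory for Generic Metrics}

Let $X$ be as in Theorem \ref{generic}. On a cylindrical end we take $y=1$, and require the difference from $\rho$ to lie in $\bigcap\cH^k$. Theorem 7.1 of \cite{He1} provides this decay under the hypotheses of the gluing theorem there. The operator $D$ is again Fredholm \cite[Section 5.4]{He1}.

Choose smooth tensors $h_i$, compactly supported in the open collar, whose span is dense among all such tensors. Scale them so that $\|h_i\|_{C^i}\le2^{-i}$. Our parameter space $\mathfrak B$ is the open unit ball of $\ell^1$, where $(c_i)$ corresponds to the admissible metric $g+\sum c_ih_i$.

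\subsection{Local charts}
At a solution, put $d^0\xi=d_A\xi+i[\Phi,\xi]$ for $\xi\in\Omega^0(\fg)$, and $\Delta_0=d^{0*}d^0$. We use the gauge operator $d^{0*}$, which up to sign, a Hodge star and a compact term is the one in Section 2.

Near $Z$ we have $|[\Phi,\xi]|^2=(2+o(1))|\xi|^2/y^2$. Together with acyclicity on the end, this gives $\|\xi/y\|_2\lesssim\|d^0\xi\|_2$. Let $w=\min(y/y_0,1)$ with $y_0$ small. The quadratic form of $w^{-1}\Delta_0w$ is $\int|d^0\xi|^2-|d\log w|^2|\xi|^2$, and it is coercive. By the Lax--Milgram lemma and elliptic regularity, $\Delta_0$ is an isomorphism from $\{y^{j-2}\nabla^j\xi\in L^2,\ j\le k+1\}$ to $\{y^j\nabla^j\xi\in L^2,\ j\le k-1\}$.

For large $k$, the usual slice theorem \cite[Section 4.2]{DK} therefore holds in $\cH^k$. Since $\cL d^0=0$, every cokernel element of $D$ has $\beta'=0$, so $\operatorname{coker}D=H^2_\cA$. Up to gauge there are countably many choices of $e$.

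Solve the equations, and the equations for a cokernel element, modulo a finite-dimensional space of smooth compactly supported sections. This Kuranishi reduction shows that the triples $(h,\cA,\psi)$, with $\cA$ a solution and $\psi\in H^2_\cA$, are contained up to gauge in countably many smooth charts. Each chart is an open subset of $\mathfrak B\times\R^{n}$ for some $n$.

Call a triple \emph{exceptional} if $\psi\ne0$ and $S(\psi)=0$ on the collar.

\begin{proposition}\label{exc}
The parameters $h$ that occur in exceptional triples form a meagre subset of $\mathfrak B$.
\end{proposition}

\subsection{Proof of Proposition \ref{exc}}
Near $Z$, the forms $\Phi,Q^+,Q^-$ have rank three. Fix a ball $U$, from a countable basis, on which this holds, and consider exceptional triples. By \eqref{S}, $\tr\tau=-\tr S(\psi)=0$. The equations $\cL^*\psi=0$ express $d\alpha$ and $d\st\alpha$ algebraically in terms of $\cA,\psi,d\beta$ and the metric. Testing them on an imaginary infinitesimal gauge transformation gives
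\begin{equation}\label{beta}
\Delta_0\beta\;d\mathrm{vol}=-2[\alpha\wedge Q].
\end{equation}

We first show that one of the following holds on $U$:
\begin{enumerate}
\item[(I)] $\tau\not\equiv0$;
\item[(II)] $\tau\equiv0$ and $\beta\not\equiv0$;
\item[(III)] $\beta\equiv0$, and $\alpha$ is not of the form $c_+Q^++c_-Q^-$ for functions $c_\pm$.
\end{enumerate}
Otherwise $\beta=0$ and $\alpha=c_+Q^++c_-Q^-$. Then $S(\psi)=0$ gives $c_+=-c_-$, that is, $\alpha=cP$. Now $(P,0)$ solves $\cL^*\psi=0$ on all of $X$. Indeed, its pairing with $\cL u$ is the integral of $\operatorname{Re}\langle F_\cA\wedge d_\cA u\rangle$, which vanishes for compactly supported $u$ by the Bianchi identity. It follows that $dc\wedge P=dc\wedge Q=0$, so $c$ is constant. By unique continuation \cite{Ar}, $\psi=c(P,0)$ everywhere. But $P\notin L^2$, so $\psi=0$, a contradiction.

Fix a triple of one of the three types. All triples of that type satisfy on $U$ the equations $\KW=0$, $\cL^*\psi=0$ and $S(\psi)=0$, together with $\tau=0$ in type (II) and $\beta=0$ in type (III). Pairing these with test sections gives smooth functions on the chart. We claim that their differentials at our triple span an infinite-dimensional space. If so, the nearby triples of that type lie in a submanifold of codimension $n+1$. Its projection to $\mathfrak B$ is Fredholm of index $-1$, and has meagre image by the Sard--Smale theorem \cite{Sm}. By separability, this proves the proposition. So suppose that the span is finite-dimensional.

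\emph{Oscillating variations.} On a small ball in $U$, take a function $t$ with $dt\neq0$, and put $\mathbf n=dt/|dt|$. Let $k$ be a compactly supported trace-free symmetric tensor with $k(\mathbf n,\cdot)=0$. Consider the metric variation $k\cos\lambda t$ as $\lambda\to\infty$, with the $\R^n$ coordinates fixed. By density, the differentials and the linear relations among them extend to such variations.

The corresponding variation of $\st\Phi$ at fixed $\Phi$ has zero wedge product with $dt$. So the variation of $\KW$ is bounded in $L^2$ and tends weakly to zero. Consequently the induced variation $\delta\cA$ is bounded in $\cH$ and tends weakly to zero. The variation $\delta\psi$ is determined by $\langle\delta\psi,Dv\rangle=-\langle\psi,(\delta D)v\rangle$ for $v$ in a fixed complement of $\ker D$. After integration by parts, the right-hand side is $O(\|v\|_\cH)$ and tends to zero for each $v$. So $\delta\psi$ is bounded in $L^2$ and tends weakly to zero.

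All our differentials therefore tend to zero on these variations. Since they span a finite-dimensional space, we can add vectors that lie in a fixed finite-dimensional space and tend to zero, so that the linearized equations hold exactly on $U$. The linearizations of their differential consequences then hold too. In particular, \eqref{beta} shows that $\delta\beta$ is bounded in $W^{1,2}_{\rm loc}$.

For a quantity $F$ whose variation is bounded in $L^2_{\rm loc}$, let $\dot F$ be the weak limit of $2\cos(\lambda t)\,\delta F$ along a subsequence. Algebraic identities can be differentiated in this sense, and $\dot g=k$. If $d\,\delta F$ is also bounded, integration by parts gives $\mathbf n\wedge\dot F=0$. Thus $\dot\cA=0$ and $\dot\beta=0$. Applying the same rule to $d_A\beta$ and, by \eqref{beta}, to $\st d_A\beta$ gives $(d_A\beta)^{\boldsymbol\cdot}=0$. Hence $\dot\tau=0$.

Let $\nu$ be $P$, $Q$ or $\alpha$. The rule applies to $\nu$ and to $\st\nu$, by the Bianchi identity and $\cL^*\psi=0$. So their restrictions to $\mathbf n^\perp$ have zero dot. The $1$-forms $E_\nu=\iota_{\mathbf n}\nu$ and $B_\nu=\iota_{\mathbf n}\st\nu$ are the three-dimensional Hodge duals of these restrictions. Since $\tr k=0$, we get
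\begin{equation}\label{amp}
\dot E_\nu=kE_\nu,\qquad\dot B_\nu=kB_\nu,\qquad\dot\nu=\mathbf n\wedge kE_\nu.
\end{equation}
At any point of $U$, the values of $\mathbf n$ and $k$ can be chosen freely, subject to the stated conditions.

\emph{Type (I).} On $\mathbf n^\perp$, the equation $S(\psi)=0$ reads
\[
\operatorname{sym}\big(\langle E_\alpha\otimes E_Q\rangle-\langle B_\alpha\otimes B_Q\rangle\big)=\tau+cg
\]
for a function $c$. By \eqref{amp} and $\dot\tau=0$, the tensor $k\tau+\tau k+ck$ on $\mathbf n^\perp$ is a multiple of $g$. Take $k$ off-diagonal in an eigenbasis of $\tau|_{\mathbf n^\perp}$. Then $\tau_i+\tau_j=-c$ for $i\neq j$, so $\tau|_{\mathbf n^\perp}$ is scalar. As $\mathbf n$ is arbitrary and $\tr\tau=0$, we get $\tau=0$, a contradiction.

\emph{Type (II).} Since $\Phi$ has rank three, $\tau=0$ means that $d_A\beta=[\xi,\Phi]$ for a unique section $\xi$ of $\fg$. It depends algebraically on $d_A\beta$ and $\Phi$, so $\dot\xi=0$. Applying $d_A$ gives
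\[
\Xi+[\Phi\wedge\Phi,\beta]=[d_A\xi\wedge\Phi],\qquad\Xi=[P,\beta]+[Q,\xi].
\]
The map $a\mapsto[a\wedge\Phi]$ is injective. Hence the variation of $d_A\xi$ is bounded, and its dot has the form $\mathbf n\otimes\xi'$. By \eqref{amp},
\[
k\,\iota_{\mathbf n}\Xi\in\{[\xi',\Phi|_{\mathbf n^\perp}]:\xi'\in\fg\}\qquad\text{for every }k.
\]
For generic $\mathbf n$, the right-hand side is a three-dimensional space whose non-zero elements have rank two. If $\iota_{\mathbf n}\Xi$ had rank one, the left-hand side would have rank one for some $k$. If it had larger rank, the left-hand side would sweep out five dimensions. So $\Xi=0$. As $P=-\st Q$, this says that $[Q^+,\xi-\beta]=[Q^-,\xi+\beta]=0$. Thus $\beta=0$, a contradiction.

\emph{Type (III).} Now \eqref{beta} gives $[\alpha\wedge Q]=0$. Let $\alpha_i^\pm,Q_i^\pm$ be the components of $\iota_{\mathbf n}\alpha^\pm,\iota_{\mathbf n}Q^\pm$. By \eqref{amp},
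\[
\sum_{i,j}k_{ij}\big([\alpha^+_i,Q^+_j]-[\alpha_i^-,Q_j^-]\big)=0.
\]
As $\mathbf n$ varies, the induced identification $\Lambda^+\cong\mathbf n^\perp\cong\Lambda^-$ runs through a full $SO(3)$-orbit. So the trace-free symmetric parts of $[\alpha^\pm_i,Q^\pm_j]$ are rotation invariant, and hence zero.

Write $\alpha_i^+=\sum m_{ij}Q_j^+$. Since the $Q_j^+$ form a basis of $\fg$, the symmetric part of $m\Omega$ is scalar for every skew matrix $\Omega$. Split $m=m_s+m_a$ into symmetric and skew parts, and take $\Omega=m_a$. Then $[m_s,m_a]+2m_a^2$ is scalar. Evaluating on $\ker m_a$ shows that it is zero, and taking the trace gives $m_a=0$. Then $m_s$ commutes with every $\Omega$, so it is scalar. The same argument applies to $\alpha^-$, which contradicts (III). \qed

\section{Some Applications}

\begin{proof}[Proof of Theorem \ref{exist}]
Extend the boundary metric to a metric $g$ that is a product near $Z$. An oriented three-manifold is parallelizable, so a form $e$ exists. Multiplying $\cA_e$ by a cut-off function gives a Nahm pole pair on $X$. Now apply Theorem \ref{main}. The new metric equals $g$ near $Z$.
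\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Consider a solution that belongs to no exceptional triple. By \eqref{S}, the metric variations from $\mathfrak B$ span its cokernel. So these solutions, together with their parameters and modulo gauge, form a separable Banach manifold whose projection to $\mathfrak B$ is Fredholm. By the Sard--Smale theorem and Proposition \ref{exc}, a residual set of parameters are regular values and occur in no exceptional triple. For these parameters, every solution has $H^2_\cA=0$.

The obstruction class of \cite{He1} lies in the product of these groups, taken with $p=2$ and weight $\lambda=\frac12$ in the notation used there. The construction in \cite{He1} uses the metric near $Z_i$ only through the Fredholm theory, so it applies to admissible metrics. This proves (1). For compact $X$, the operator $D$ is onto at every solution and has index $-3\chi(X)$. This proves (2).
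\end{proof}

For example, the four-ball has Nahm pole solutions for a suitable interior metric with any given boundary metric, but has none for a generic admissible metric. So Theorem \ref{main} is false with $\tilde g=g$.

\end{document}
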